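# A short proof that a quasi triangle inequality implies pseudoconvexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nikolov and Thomas proved that a bounded $C^1$ domain in $\mathbb C^n$ is pseudoconvex if its Lempert function or its Kobayashi–Royden metric satisfies a quasi triangle inequality. We give a one-page proof. It starts from the definition of pseudoconvexity and uses only the Poisson integral, Montel's theorem and the Cauchy estimates. A separate section extends the theorem to Lipschitz domains, answering a question of Nikolov and Thomas.

## 1. Introduction

Let $\mathbb D$ be the unit disc. A *disc in* $S\subset\mathbb C^n$ is a holomorphic map $\mathbb D\to\mathbb C^n$ with image in $S$. Throughout, $D\subset\mathbb C^n$ is a bounded domain and $\delta(z)=\operatorname{dist}(z,\partial D)$. The domain is *pseudoconvex* if $-\log\delta$ is plurisubharmonic on $D$. Its Lempert function and Kobayashi–Royden metric are

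$$\ell_D(z,w)=\inf\{|\alpha|:\varphi(0)=z,\ \varphi(\alpha)=w\},\qquad
\kappa_D(z;X)=\inf\{|\alpha|:\varphi(0)=z,\ \alpha\varphi'(0)=X\},$$

where $\varphi$ runs over the discs in $D$. They satisfy a *quasi triangle inequality* (QTI) with constant $C\ge1$ if, respectively,

$$\ell_D(x,z)\le C\big(\ell_D(x,y)+\ell_D(y,z)\big),\qquad
\kappa_D(z;X+Y)\le C\big(\kappa_D(z;X)+\kappa_D(z;Y)\big)$$

for all points and vectors.

**Theorem A** (Nikolov–Thomas [NT1, Theorem 2]). *If $D\subset\mathbb C^n$ is a bounded $C^1$-smooth domain and $\ell_D$ or $\kappa_D$ satisfies a QTI, then $D$ is pseudoconvex.*

### Previous work

The only earlier proof I know is the original one. It has five steps:

1. reduction to a two-dimensional slice, by Hitotumatu's theorem [Hi];
2. an interior touching quadric, by [H2, Theorem 4.1.25];
3. a nonlinear change of coordinates to the model $\{\operatorname{Re}z_1<|z_2|^2\}$, followed by upper estimates in that model;
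4. a Royden-type localization lemma;
5. lower estimates for each of $\ell_D$ and $\kappa_D$, using an exterior model, Blaschke factors and a square-root map.

Related estimates near non-pseudoconvex points appear in [Kr, Fu, FL, DNT]. The recent papers [NT2] and [EN] give sharp estimates on model domains and near $C^2$ boundary points, respectively. Question (2) in [NT1, §1.3] asks whether Theorem A holds for Lipschitz, or even Hölder, boundaries.

### What is new

Section 2 is a complete proof of Theorem A. It uses no slicing theorem, touching quadric, change of coordinates, model domain or localization. There are three simplifications.

- The two discs that violate the QTI are written down directly in $\mathbb C^n$, from the failure of plurisubharmonicity.
- Both QTIs imply the same statement about discs, so one argument handles both.
- The lower estimate comes from adding the values of a defining function at two points of a disc. The unknown quadratic Taylor terms cancel because $(-1+i)^2+(-1-i)^2=0$.

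Section 3, which is not needed for Theorem A, combines the same lemmas with a volume count to prove the following. The Hölder case is not settled here.

**Theorem B.** *Theorem A holds for every bounded domain with Lipschitz boundary.*

### Borrowed ideas

The strategy of comparing two discs with one, at the square root of the boundary distance, is that of [NT1]. Translating a disc by $e^{Q(\zeta)}v$ is a classical device [H1, §2.6]. The normal family argument in Lemma 2 is of the kind that identifies $\kappa_D$ as the derivative of $\ell_D$ on taut domains [P]. A one-point Taylor estimate, as in Step 2 of Section 3, is used for a model cone in [NT2]. The volume count is inspired by the Aleksandrov–Bakelman–Pucci contact set method.

## 2. Proof of Theorem A

**Lemma 1.** *Suppose $D$ is not pseudoconvex. Then there are $a\in D$, a boundary point $p$ nearest to $a$, and $c>0$ with the following property. Put $v=a-p$. For every $t\in(0,1)$ there are discs $f,g$ in $D$ with*

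$$f(0)=g(0)=p+t^2v,\qquad f'(0)-g'(0)=ct\,v.$$

*Proof.* The function $-\log\delta$ violates the sub-mean value inequality on some closed affine disc $\{a_0+\zeta b_0:|\zeta|\le1\}\subset D$. The Poisson integral therefore gives a holomorphic function $P$ on $\mathbb D$ such that

$$u(\zeta)=\log\delta(a_0+\zeta b_0)-\operatorname{Re}P(\zeta)$$

extends continuously by $0$ to $\partial\mathbb D$, while $u(0)<0$. Fix $0<\gamma<-u(0)$. Then $u-\gamma|\zeta|^2$ attains its minimum at an interior point $\zeta_0$. With $r=1-|\zeta_0|$, this gives

$$u(\zeta_0+r\zeta)\ge u(\zeta_0)+2\gamma r\operatorname{Re}(\bar\zeta_0\zeta)+\gamma r^2|\zeta|^2,\qquad \zeta\in\mathbb D.$$

Put $a=a_0+\zeta_0b_0$, $b=rb_0$, $c=r\sqrt\gamma$ and $Q(\zeta)=P(\zeta_0+r\zeta)-P(\zeta_0)+2\gamma r\bar\zeta_0\zeta$. Then $Q(0)=0$, and exponentiation gives

$$\delta(a+\zeta b)\ge\delta(a)\,|e^{Q(\zeta)}|\,(1+c^2|\zeta|^2),\qquad\zeta\in\mathbb D.\tag{1}$$

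Let $p$ be a boundary point nearest to $a$, so that $|v|=\delta(a)$, and set

$$f(\zeta)=a+\zeta b-(1-t^2)e^{Q(\zeta)}v,\qquad
g(\zeta)=a+\zeta b-(1-t^2+ct\zeta)e^{Q(\zeta)}v.$$

Since $1-t^2+ct|\zeta|<1+c^2|\zeta|^2$, both discs lie in $D$ by (1). Their values and derivatives at $0$ are as stated. ∎

**Lemma 2.** *Suppose $\ell_D$ or $\kappa_D$ satisfies a QTI with constant $C$. If $f,g$ are discs in $D$ with $f(0)=g(0)=z$, then there is a disc $h$ in $\overline D$ with*

$$h(0)=z,\qquad h'(0)=\frac{f'(0)-g'(0)}{3C}.$$

*Proof.* In the definitions of $\ell_D$ and $\kappa_D$ we may replace $\varphi(\zeta)$ by $\varphi(\theta\zeta)$ with $|\theta|\le1$. Hence every real $\alpha$ above the infimum is realized by a disc (provided $\alpha<1$ in the case of $\ell_D$).

If $\kappa_D$ satisfies the QTI, then $\kappa_D(z;f'(0)-g'(0))\le2C<3C$, and we are done.

If $\ell_D$ satisfies it, then $\ell_D(g(\tau),f(\tau))\le2C\tau$ for $0<\tau<1/(3C)$. So there are discs $h_\tau$ in $D$ with $h_\tau(0)=g(\tau)$ and $h_\tau(3C\tau)=f(\tau)$. By Montel's theorem, along some sequence $\tau\to0$ they converge locally uniformly to a disc $h$ in $\overline D$. Then $h(0)=z$ and

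$$3C\,h'(0)=\lim\frac{h_\tau(3C\tau)-h_\tau(0)}{\tau}=\lim\frac{f(\tau)-g(\tau)}{\tau}=f'(0)-g'(0).\qquad∎$$

**Lemma 3.** *Let $\rho$ be a real function defined near $p\in\partial D$, with $\rho(p)=0$ and $\rho\ge0$ on $\overline D$ near $p$. Suppose $\rho$ is differentiable at $p$ and $d\rho_p(v)>0$. Fix $\lambda>0$. Then, for all small $t>0$, there is no disc $h$ in $\overline D$ with*

$$h(0)=p+t^2v,\qquad h'(0)=\lambda t\,v.$$

*Proof.* Suppose $h$ is such a disc, and let $\zeta_\pm=2(-1\pm i)/\lambda$. Since $D$ is bounded, the Cauchy estimates give, uniformly in $h$,

$$h(t\zeta_\pm)=p+t^2\Big[(1+\lambda\zeta_\pm)v+\tfrac12\zeta_\pm^2\,h''(0)\Big]+O(t^3),\qquad h''(0)=O(1).$$

We have $\zeta_+^2+\zeta_-^2=0$ and $\lambda(\zeta_++\zeta_-)=-4$, so the two brackets add up to $-2v$. Therefore

$$0\le\rho\big(h(t\zeta_+)\big)+\rho\big(h(t\zeta_-)\big)=-2t^2\,d\rho_p(v)+o(t^2),$$

which is false for small $t$. ∎

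**Proof of Theorem A.** Suppose $D$ is not pseudoconvex. By Lemmas 1 and 2, for every $t\in(0,1)$ there is a disc $h$ in $\overline D$ with $h(0)=p+t^2v$ and $h'(0)=\frac{c}{3C}\,tv$. Let $\rho$ be a $C^1$ defining function near $p$, positive in $D$. Since $p$ is a boundary point nearest to $a$, the vector $v=a-p$ is an inner normal at $p$. Thus $d\rho_p(v)>0$, and we have a contradiction with Lemma 3. ∎

## 3. Lipschitz boundaries: proof of Theorem B

Smoothness was used above only at the point $p$, which on a Lipschitz boundary may be a corner. We therefore slide a family of discs until they touch the boundary, and use differentiability almost everywhere.

Suppose that $D$ has Lipschitz boundary, that one of the QTIs holds, and that $D$ is not pseudoconvex.

### Step 1. A family of touching discs

Keep the notation of Lemma 1. By (1), the disc $F(\zeta)=a+\zeta b-e^{Q(\zeta)}v$ satisfies $F(0)=p$ and $F(\zeta)\in D$ for $\zeta\ne0$.

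Near $p$, the domain is the region above a Lipschitz graph. Let $\nu$ be the upward unit vector and $\rho$ the signed height above the graph. After extending the graph, $\rho:\mathbb C^n\to\mathbb R$ is Lipschitz with some constant $\Lambda\ge1$, and

$$\rho(z+\tau\nu)=\rho(z)+\tau\qquad(\tau\in\mathbb R).\tag{2}$$

In an open neighbourhood $U$ of $p$ we have $D=\{\rho>0\}$ and $\overline D=\{\rho\ge0\}$. After rescaling $\zeta$, we may assume that $F$ is holomorphic near $\overline{\mathbb D}$ and $F(\overline{\mathbb D})\subset U$.

By Rademacher's theorem, $\rho$ is differentiable almost everywhere. By Fubini's theorem, almost every $w\in\mathbb C^n$ therefore has the property that

$$\rho\text{ is differentiable at }F(\xi)+w+iy\nu\ \text{ for almost every }(y,\xi)\in\mathbb R\times\mathbb D.\tag{3}$$

For such a $w$, and for $\omega=(\beta,s)$ in a closed ball $\Omega$ about $0$ in $\mathbb R\times\mathbb C$, put

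$$L_\omega(\zeta)=m(\omega)+i\beta+s\zeta,\qquad F_\omega=F+w+L_\omega\nu.$$

Here $m(\omega)\in\mathbb R$ is chosen so that $\min_{\overline{\mathbb D}}\rho\circ F_\omega=0$. By (2), it is unique and continuous in $\omega$. Let $Z_\omega\subset\overline{\mathbb D}$ be the nonempty zero set of $\rho\circ F_\omega$.

As $(w,\omega)\to0$, we have $F_\omega\to F$ uniformly. Fix $w$ and $\Omega$ so small that all the sets $F_\omega(\overline{\mathbb D})$ lie in one compact subset of $U$, and all the sets $Z_\omega$ lie in $\{|\zeta|<1/2\}$. The constants implicit in $\lesssim$ depend only on the data fixed so far.

### Step 2. Comparing slopes

Let $\omega=(\beta,s)$ and $\omega'=(\beta',s')$ lie in $\Omega$, and let $\zeta\in Z_\omega$. Write

$$q=F_\omega(\zeta),\qquad A=L_{\omega'}-L_\omega,\qquad\sigma=|s'-s|.$$

We claim the following.

**(a)** $\sigma^2\lesssim|A(\zeta)|$.

**(b)** If $\omega,\zeta$ are fixed and $\rho$ is differentiable at $q$, then $\sigma=o(t)$ as $t\to0$, uniformly over all $\omega'$ with $\Lambda|A(\zeta)|<t^2$.

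Suppose $\Lambda|A(\zeta)|<t^2$, with $t>0$ small. The maps

$$F_\omega+t^2\nu\qquad\text{and}\qquad F_{\omega'}+(t^2-A(\zeta))\nu$$

take values in $D$, and both equal $q+t^2\nu$ at $\zeta$. Precompose them with $\xi\mapsto\zeta+\xi/2$ and apply Lemma 2. After rotating and shrinking the variable, we obtain, for every $0<\lambda\le\sigma/(6Ct)$, a disc $h$ in $\overline D$ with

$$h(0)=q+t^2\nu,\qquad h'(0)=\lambda t\,\nu.$$

In case (b) we have $d\rho_q(\nu)=1$ by (2), so Lemma 3 proves (b).

In general, if $\lambda\ge1$, the Cauchy estimates give $h(-2t/\lambda)=q-t^2\nu+O(t^2/\lambda^2)$. Applying $\rho$ gives $0\le-t^2+O(t^2/\lambda^2)$, so $\lambda\lesssim1$. Hence $\sigma\lesssim t$. Letting $t^2\downarrow\Lambda|A(\zeta)|$ proves (a) when $|A(\zeta)|$ is small. Otherwise (a) holds because $\sigma$ is bounded.

### Step 3. A volume count

For $0<r<1/2$ and $x=(y,\xi)\in\mathbb R\times\mathbb D$, let

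$$S_r(x)=\{\omega\in\Omega:\ \operatorname{dist}(\xi,Z_\omega)\le r,\quad|y-\operatorname{Im}L_\omega(\xi)|\le r^2\}.$$

The set of pairs $(x,\omega)$ with $\omega\in S_r(x)$ is compact, and it lies in a bounded set independent of $r$. For each $\omega$, the corresponding points $x$ fill a volume of at least $2\pi r^4$. By Fubini's theorem,

$$\int r^{-4}\operatorname{vol}S_r(x)\,dx\ \ge\ 2\pi\operatorname{vol}\Omega>0.\tag{4}$$

We show that the integrand is uniformly bounded and tends to $0$ almost everywhere as $r\to0$.

*Boundedness.* Let $\omega,\omega'\in S_r(x)$. Take any $\zeta\in Z_\omega$ and $\zeta'\in Z_{\omega'}$ within distance $r$ of $\xi$. Since $\rho(F_{\omega'}(\zeta))\ge0=\rho(F_\omega(\zeta))$, and symmetrically at $\zeta'$, (2) and the Lipschitz bound give

$$\operatorname{Re}A(\zeta)\ge-\Lambda|\operatorname{Im}A(\zeta)|,\qquad
\operatorname{Re}A(\zeta')\le\Lambda|\operatorname{Im}A(\zeta')|.$$

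Also $|\operatorname{Im}A(\xi)|\le2r^2$, and both $A(\zeta)$ and $A(\zeta')$ are within $\sigma r$ of $A(\xi)$. Together these facts give $|A(\zeta)|\lesssim r^2+\sigma r$. By (a), $\sigma^2\lesssim r^2+\sigma r$, and so

$$\sigma\lesssim r,\qquad|A(\zeta)|\lesssim r^2.\tag{5}$$

Thus the slopes $s'$ occurring in $S_r(x)$ lie in a disc of radius $O(r)$. For each slope, $\beta'$ is confined to an interval of length $2r^2$. Hence $\operatorname{vol}S_r(x)\lesssim r^4$.

*Convergence.* Let $x=(y,\xi)$ be a point where the differentiability in (3) holds. The compact sets $S_r(x)$ decrease as $r\downarrow0$. Either they are eventually empty, and there is nothing to prove, or they have a common point $\omega$.

In the second case, $\xi\in Z_\omega$ and $y=\operatorname{Im}L_\omega(\xi)$. By (2) and (3), $\rho$ is differentiable at $F_\omega(\xi)$. Use this fixed $\omega$, with $\zeta=\xi$, in (5). Then (b), with $t$ a constant multiple of $r$, gives $\sigma=o(r)$ uniformly for $\omega'\in S_r(x)$. Hence $\operatorname{vol}S_r(x)=o(r^4)$.

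By dominated convergence, the left side of (4) tends to $0$. This contradiction proves Theorem B. ∎
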